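\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large\textbf{PERFECT MATCHING INDEX AND CIRCULAR FLOW NUMBER:\\
A SHORT PROOF AND AN EXACT FORMULA}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'a\v cajov\'a and \v Skoviera constructed infinitely many nontrivial
snarks whose edges cannot be covered with four perfect matchings and
whose circular flow number satisfies $4+\frac12<\Phi_c\le4+\frac23$.
Each of them is a superposition $\tilde G$ of a cubic graph $G$. We
give a short proof of their theorem, using only parity and a few
standard properties of the Petersen graph. The proof yields the exact
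value $\Phi_c(\tilde G)=5-1/\Phi_c(G)$ for every connected bridgeless
cubic graph $G$. In particular, the bound $4+\frac23$, originally
stated for all $3$-edge-colourable $G$, holds precisely when $G$ is
bipartite, and it is then attained.
\end{abstract}

\section{Introduction}

The \emph{perfect matching index} $\pi(G)$ of a bridgeless cubic graph
$G$ is the least number of perfect matchings whose union is $E(G)$.
Like the circular flow number $\Phi_c(G)$, it equals $5$ for the
Petersen graph and is conjectured never to be larger. The first
infinite families of nontrivial snarks with $\pi\ge5$, among them those
of Esperet and Mazzuoccolo \cite{EM} and of Abreu et al.\ \cite{AKLM},
all have $\Phi_c\ge5$. This led to the suggestion \cite{AKLM,FMS} that
the first inequality forces the second.

M\'a\v cajov\'a and \v Skoviera \cite{MS} refuted the suggestion with
the following result.

\begin{theorem}\label{thm:MS}
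Infinitely many nontrivial snarks satisfy both $\pi\ge5$ and
$4+\frac12<\Phi_c\le4+\frac23$.
\end{theorem}

Their snarks $\tilde G$ arise from a cubic graph $G$ by doubling its
vertices and substituting a $26$-vertex superedge for each edge. The
proof of $\pi(\tilde G)\ge5$ rests on the theory of tetrahedral flows
in $PG(3,2)$, with its shapes and transition relations, imported from
\cite{MS4}. The upper bound on $\Phi_c(\tilde G)$ comes from three
flows drawn on the whole superedge, and the lower bound uses a theorem
of Steffen \cite{St} on the denominators of flow values.

In this paper we prove Theorem~\ref{thm:MS}, for the same construction,
without these ingredients. Two observations make this possible. First,
parity leaves only one kind of cover of a superedge to be excluded, so
there is no need to classify transitions. Second, a flow on either
building block of the superedge is determined by its values on an
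$8$-cycle, and two sequences of eight numbers provide all the flows
that we need. The argument also gives more, namely
\[
\Phi_c(\tilde G)=5-\frac1{\Phi_c(G)}
\]
for every connected bridgeless cubic graph $G$. This formula corrects
one point of \cite{MS}: Theorem~5.1 there asserts
$\Phi_c(\tilde G)\le4+\frac23$ for every $3$-edge-colourable $G$, which
fails unless $G$ is bipartite (see Remark~\ref{rem:correction}). We
prove all the other assertions of that theorem, and
Theorem~\ref{thm:MS} is not affected.

The construction, the counting of heavy edges, the local obstructions
used in Proposition~\ref{prop:heavy}, and the idea of studying the
total flow through a superedge are due to M\'a\v cajov\'a and
\v Skoviera \cite{MS,MS4}. Networks that transmit a restricted range of
flow values were used earlier by Pan and Zhu \cite{PZ} and by Esperet,
Mazzuoccolo and Tarsi \cite{EMT}. Our lower bound adapts the link
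between flows and bisections, which goes back to Jaeger \cite{J} and is
described in \cite{EMTbis}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have parallel edges. A \emph{nontrivial
snark} is a cyclically $4$-edge-connected cubic graph of girth at least
$5$ with no $3$-edge-colouring. A \emph{dipole} is a cubic graph with
four dangling edges, each incident with one vertex, which are divided
into two pairs, the \emph{input} and the \emph{output connector}. The
dipole $Y\circ Z$ is formed by joining the output edges of $Y$ to the
input edges of $Z$.

For a real number $r\ge2$, a \emph{nowhere-zero $r$-flow} is a
real-valued flow whose absolute values lie in $[1,r-1]$. A bridgeless
graph $G$ has such a flow for a least value of $r$ \cite{GTZ}, its
\emph{circular flow number} $\Phi_c(G)$. A \emph{modular $r$-flow} will
mean an $\mathbb R/r\mathbb Z$-flow all of whose values have a
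representative in $[1,r-1]$. A graph has a modular $r$-flow if and only
if it has a nowhere-zero $r$-flow (see \cite[Section~3.1]{EMT}). The
\emph{total flow} through a dipole is the amount that enters by the
input connector, and hence leaves by the output connector.

We use the following standard facts about the Petersen graph $P$. It
has girth $5$ and is not $3$-edge-colourable. It has twelve $5$-cycles,
four through each edge. Each of its nonempty edge-cuts with at most
three edges has a single vertex on one side.

The graph $P$ can be drawn as an $8$-cycle with its four long
diagonals, where two perpendicular diagonals are subdivided and the two
new vertices are joined. Two dipoles can be read off this drawing. Both
have a \emph{rim} $w_0w_1\dots w_7$, with indices modulo $8$, input
edges at $w_0,w_4$, and output edges at $w_2,w_6$.
\begin{itemize}
\item The dipole $D$ has, in addition, the edges $w_1w_5$ and $w_3w_7$.
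  We recover $P$ by attaching the input edges to a new vertex $p$, the
  output edges to a new vertex $q$, and adding the edge $pq$.
\item The dipole $Q$ has, in addition, vertices $a$ and $b$ and the
  edges $aw_1$, $aw_5$, $bw_3$, $bw_7$, and $ab$. We recover $P$ by
  joining the two edges of each connector. The resulting edges $w_0w_4$
  and $w_2w_6$ of $P$ are called \emph{severed}.
\end{itemize}
These are the dipoles $D_{Ps}$ and $Q_{Ps}$ of \cite{MS}. We call their
copies \emph{blocks}, and put
\[
X=D\circ Q\circ D.
\]
The maps $w_i\mapsto w_{-i}$ and $w_i\mapsto w_{i+2}$ extend to
automorphisms of both blocks. The first swaps the output edges and
fixes the input edges, and the second swaps the connectors. Thus
neither the direction of a block nor the order of the edges in any
connector matters.

\section{Covers with four perfect matchings}\label{sec:covers}

Given perfect matchings $M_1,\dots,M_4$ that cover all edges of a cubic
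graph, put $c(e)=\{i: e\in M_i\}$. At every vertex, the three sets
$c(e)$ partition $\{1,2,3,4\}$ into nonempty parts. We call any
assignment with this property, on a graph or on a dipole, a
\emph{cover}. An edge $e$ is \emph{heavy} if $|c(e)|=2$. Every vertex
meets exactly one heavy edge, and all other edges carry singletons.

The Petersen graph has no cover. Indeed, it would have only five heavy
edges, so one of the six pairs $\{i,j\}$ would be missing. Then $M_i$
and $M_j$ would be disjoint, and $P$ would be $3$-edge-colourable.

As in \cite{MS}, a dipole is \emph{heavy} if each of its covers makes
at least two dangling edges heavy.

\begin{proposition}\label{prop:heavy}
The dipole $X$ is heavy.
\end{proposition}

\begin{proof}
In a dipole of even order, a set of edges that meets every vertex
exactly once contains an even number of dangling edges. Take a cover of
$X$ and apply this to each $M_i$ in each block. We find that the
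symmetric difference $\Delta$ of the two sets on a connector is the
same for all connectors of the three blocks. We also find that $X$ has
an even number of heavy dangling edges. Suppose that it has none. Then
we may assume that $\Delta=\emptyset$ or $\Delta=\{1,2\}$.

If $\Delta=\emptyset$, the two edges in each connector of $Q$ carry the
same set. Joining them gives a cover of $P$, which is impossible.

If $\Delta=\{1,2\}$, every connector either carries $\{1\}$ and $\{2\}$
or consists of two heavy edges. The connectors of a copy of $D$ cannot
both be of the first kind, since $c(pq)=\{3,4\}$ would complete a cover
of $P$. The two connectors of $X$ are of the first kind, so all four
dangling edges of $Q$ are heavy. Hence no rim edge of $Q$ is heavy, and
the heavy edges at $w_1$ and $w_5$ both end at $a$, a contradiction.
\end{proof}

\section{A family of snarks with $\pi\ge5$}\label{sec:construction}

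We now recall the construction from \cite{MS}.

\medskip\noindent\textbf{Construction.}
Let $G$ be a cubic graph. Take two vertices $v_1$ and $v_2$, called
\emph{lifts}, for each vertex $v$ of $G$, and a heavy dipole $X_e$,
called a \emph{superedge}, for each edge $e=uv$. Attach the input edges
of $X_e$ to $u_1$ and $u_2$ and its output edges to $v_1$ and $v_2$,
one edge to each lift. The resulting cubic graph is a \emph{heavy
superposition} of $G$. If every superedge is a copy of $X$, the
superposition is \emph{basic} and is denoted by $\tilde G$. By the
symmetries of the blocks, $\tilde G$ depends only on $G$.

\medskip
The next theorem and its proof are those of \cite[Theorem~4.4]{MS}.

\begin{theorem}\label{thm:pi}
No heavy superposition of a cubic graph can be covered with four
perfect matchings.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices. In a cover of the superposition, exactly
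$2n$ heavy edges meet the lifts. However, the $3n/2$ superedges supply
at least $3n$ such edges.
\end{proof}

\begin{proposition}\label{prop:snark}
If $G$ is connected and bridgeless, then $\tilde G$ is a nontrivial
snark.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:pi}, $\tilde G$ is not $3$-edge-colourable. The
neighbours of a lift lie in three different blocks. Hence a cycle not
contained in a block visits at least two blocks, and it has at least
three vertices in each, because $w_0,w_2,w_4,w_6$ are pairwise
nonadjacent. A cycle inside a block is a cycle of $P$. Thus the girth
is at least $5$.

Any two blocks are joined by four edge-disjoint paths. To see this,
take a cycle of $G$ whose superedges contain both blocks; it exists
because a connected bridgeless cubic graph has no cut-vertex. The
blocks along this cycle form a ring. Consecutive blocks are linked by
two disjoint paths, and every block is crossed by the disjoint paths
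$w_0w_1w_2$ and $w_4w_5w_6$. This gives two paths in each direction
around the ring.

Suppose that a cut with at most three edges has a cycle on each side.
Blocks are $2$-edge-connected, so the cut splits at most one of them,
and by the previous paragraph all unsplit blocks lie on the same side.
The other side $A$ therefore consists of lifts and of part of a split
block $B$. A lift has at most one neighbour in $A$, so removing it from
$A$ shrinks the cut and destroys no cycle. We may thus assume that
$A\subset V(B)\subseteq V(P)$. At most three edges leave $A$ in $P$ as
well, so $A$ omits at most one vertex of $P$. But then the cut contains
at least three dangling edges and two inner edges of $B$, a
contradiction.
\end{proof}

\section{Circular flows on the superposition}\label{sec:flows}

We first show that, for $r<5$, the total flows $t$ that can pass
through $X$ are exactly those with $5-r\le|t|\le r-4$. We begin by
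constructing the flows.

\begin{proposition}\label{prop:upper}
Let $r<5$, $5-r\le t\le r-4$, and $2\le z\le3$. Then $X$ has a modular
$r$-flow in which $-1$ and $1+t$ enter by the input edges, and $-z$ and
$z+t$ leave by the output edges.
\end{proposition}

\begin{proof}
In a block, send $x_i$ from $w_i$ to $w_{i+1}$, and let
$s_i=x_i-x_{i-1}$ enter $w_i$ by its third edge, as follows.
\[
\begin{array}{cc|cccccccc}
 & i & 0&1&2&3&4&5&6&7\\ \hline
D & x_i & -3 & 1-z & 1 & 2 & 3+t & z+t-1 & -1 & -2\\
  & s_i & -1 & 4-z & z & 1 & 1+t & z-4 & -z-t & -1\\ \hline
Q & x_i & 1 & -1 & -2-t & -1 & t-3 & 1 & 2 & -1\\
  & s_i & 2 & -2 & -1-t & 1+t & t-2 & 4-t & 1 & -3
\end{array}
\]
On $D$ this is a flow, since $s_1+s_5=s_3+s_7=0$. On $Q$ we have
$s_1+s_5=2-t=-(s_3+s_7)$, and we complete a flow by sending $2-t$ from
$b$ to $a$. As $0<t<1$, the absolute values lie in $[1,3+t]$ on $D$ and
in $[1,4-t]$ on $Q$. Both intervals are contained in $[1,r-1]$.

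Use the flow on $D$ with $r-2\in[2,3]$ in place of $z$ for the first
block of $X$, and the flows as displayed for the other two. Modulo $r$,
the values on the successive connectors then fit together:
\[
\{-1,\,1+t\}\xrightarrow{\,D\,}\{2,\,t-2\}
\xrightarrow{\,Q\,}\{-1,\,1+t\}\xrightarrow{\,D\,}\{-z,\,z+t\}.
\qedhere
\]
\end{proof}

For the converse we need a known property of the Petersen graph (see
\cite{BL,EMTbis}).

\begin{lemma}\label{lem:bisection}
If five vertices of $P$ are black and five are white, then some path on
three vertices is monochromatic.
\end{lemma}

\begin{proof}
Otherwise the monochromatic edges form a matching. Every $5$-cycle
contains an odd number of them, hence exactly one, so there are
$12/4=3$ in all. But their number is even, because colour classes of
equal size in a cubic graph span equally many edges.
\end{proof}

The upper bound in the next proposition concerns only $P$ with an edge
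removed, a familiar network (compare \cite{PZ,EMT}), and we claim no
novelty for it.

\begin{proposition}\label{prop:lower}
Let $r<5$, and let $t\in[-r/2,r/2]$ represent the total flow through
$X$ under a modular $r$-flow. Then $5-r\le|t|\le r-4$.
\end{proposition}

\begin{proof}
We may assume that $t\ge0$. Label each half-edge at a vertex with the
number in $[1,r-1]$ that represents the flow leaving the vertex along
it. The \emph{weight} of an edge is the sum of its two labels.

Extend the flow on a copy of $D$ to $P$, and give $pq$ the labels $t$
at $q$ and $r-t$ at $p$. Every edge has weight $r$, so all labels add
up to $15r$. The sum at a vertex is a multiple of $r$ strictly between
$0$ and $3r$. Hence five vertices have sum $r$ and five have sum $2r$.
By Lemma~\ref{lem:bisection}, there is a path on three vertices with
equal sums. Replacing every label $x$ with $r-x$ if necessary, we may
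assume that these sums are $r$. The nine labels at these vertices add
up to $3r$. The two edges of the path contribute $2r$, and the other
five labels lie on five different edges. Since $r<5$, one of the five
is less than $1$. It must belong to $pq$, and so it is at least $t$.
Therefore $r\ge4+t$; in particular, $t<1$.

Now regard the labels on $Q$ as labels on the half-edges of $P$. The
weights of the two severed edges lie in $[2,2r-2]$ and are congruent to
$-t$ and $t$, so they are $r-t$ and $r+t$. All other weights are $r$.
The labels again add up to $15r$, and as before we may assume that some
path has three vertices of sum $r$. Its two edges have total weight at
least $2r-t$, and each of the other five labels is at least $1$.
Therefore $3r\ge2r-t+5$, that is, $t\ge5-r$.
\end{proof}

We can now determine the circular flow number of $\tilde G$.

\begin{theorem}\label{thm:main}
For every connected bridgeless cubic graph $G$, the basic heavy
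superposition $\tilde G$ is a nontrivial snark with
$\pi(\tilde G)\ge5$ and
\[
\Phi_c(\tilde G)=5-\frac1{\Phi_c(G)}.
\]
\end{theorem}

\begin{proof}
By Section~\ref{sec:construction}, only the formula remains to be
proved. Put $k=\Phi_c(G)$.

For the upper bound let $r=5-1/k$. Orient $G$ so that it has a positive
nowhere-zero $k$-flow, and divide this flow by $k$. We obtain a flow
$t$ with values in $[1/k,1-1/k]=[5-r,r-4]$. Every vertex $v$ has
in-degree $1$ or $2$; put $z_v=2$ in the first case and $z_v=(r+1)/2$
in the second. For each edge $e$ directed from $u$ to $v$, apply
Proposition~\ref{prop:upper} to $X_e$ with $t(e)$ and $z_v$, so that
$-1$ leaves $u_1$ and $-z_v$ enters $v_1$. Kirchhoff's law at $v_1$
reads $-2\equiv-1-1$ or $-(r+1)\equiv-1$, and so holds modulo $r$. It
then holds at $v_2$ too, because $t$ is a flow. Thus $\tilde G$ has a
modular $r$-flow.

For the lower bound let $r=\Phi_c(\tilde G)$, which we now know to be
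less than $5$, and take a modular $r$-flow on $\tilde G$. Orient $G$,
and let $t(e)\in[-r/2,r/2]$ represent the total flow through $X_e$ in
the direction of $e$. By Proposition~\ref{prop:lower},
$5-r\le|t(e)|\le r-4$. The net outflow of $t$ at a vertex of $G$ is a
multiple of $r$ of absolute value at most $3(r-4)<r$, so it is zero.
Hence $t/(5-r)$ is a nowhere-zero $\frac1{5-r}$-flow on $G$. It follows
that $k\le1/(5-r)$, that is, $r\ge5-1/k$.
\end{proof}

Since there are infinitely many connected bipartite cubic graphs, the
following corollary contains Theorem~\ref{thm:MS}.

\begin{corollary}\label{cor:bip}
Every connected bridgeless cubic graph $G$ has
$\Phi_c(\tilde G)\ge4+\frac23$. If $G$ is a connected bipartite cubic
graph of order $n$, then $\tilde G$ is a nontrivial snark of order
$41n$ with $\pi(\tilde G)\ge5$ and $\Phi_c(\tilde G)=4+\frac23$.
\end{corollary}

\begin{proof}
At a vertex of degree $3$, one absolute flow value is the sum of the
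other two, so $\Phi_c(G)\ge3$. If $G$ is bipartite, direct all edges
from one part to the other, and assign $-2$ to the edges of a perfect
matching and $1$ to the rest. This shows that $G$ is bridgeless and
$\Phi_c(G)=3$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:correction}
A $3$-edge-colourable cubic graph $G$ that is not bipartite has
$\Phi_c(G)=4$ (see \cite{St,EMTbis}). For such a graph,
$\Phi_c(\tilde G)=4+\frac34$, which exceeds the upper bound stated in
\cite[Theorem~5.1]{MS}. The failure of that bound can also be checked
independently of our formula, by running the lower-bound argument of
\cite{MS} with $r=4+\frac23$. Flow values can then be taken to be
multiples of $\frac13$, so every superedge has total flow $\pm\frac13$
or $\pm\frac23$. These totals, multiplied by $3$, form a nowhere-zero
$3$-flow on $G$, and $K_4$, for example, has none.
\end{remark}

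M\'a\v cajov\'a and \v Skoviera \cite[Problem~5.4]{MS} ask how small
$\Phi_c$ can be for a cubic graph with $\pi\ge5$. We do not settle this
problem, but Corollary~\ref{cor:bip} shows that any value below
$4+\frac23$ must come from outside the class of basic heavy
superpositions.

\begin{thebibliography}{99}\frenchspacing

\bibitem{AKLM} M. Abreu, T. Kaiser, D. Labbate, G. Mazzuoccolo,
Treelike snarks, Electron. J. Combin. 23 (2016), \#P3.54.

\bibitem{BL} A. Ban, N. Linial, Internal partitions of regular graphs,
J. Graph Theory 83 (2016), 5--18.

\bibitem{EM} L. Esperet, G. Mazzuoccolo, On cubic bridgeless graphs
whose edge-set cannot be covered by four perfect matchings, J. Graph
Theory 77 (2014), 144--157.

\bibitem{EMT} L. Esperet, G. Mazzuoccolo, M. Tarsi, The structure of
graphs with circular flow number $5$ or more, and the complexity of
their recognition problem, J. Comb. 7 (2016), 453--479;
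arXiv:1501.03774.

\bibitem{EMTbis} L. Esperet, G. Mazzuoccolo, M. Tarsi, Flows and
bisections in cubic graphs, J. Graph Theory 86 (2017), 149--158;
arXiv:1504.03500.

\bibitem{FMS} M. A. Fiol, G. Mazzuoccolo, E. Steffen, Measures of
edge-uncolorability of cubic graphs, Electron. J. Combin. 25 (2018),
\#P4.54.

\bibitem{GTZ} L. A. Goddyn, M. Tarsi, C.-Q. Zhang, On $(k,d)$-colorings
and fractional nowhere-zero flows, J. Graph Theory 28 (1998), 155--161.

\bibitem{J} F. Jaeger, Balanced valuations and flows in multigraphs,
Proc. Amer. Math. Soc. 55 (1976), 237--242.

\bibitem{MS} E. M\'a\v cajov\'a, M. \v Skoviera, Perfect matching index
vs. circular flow number of a cubic graph, arXiv:2008.04775. (All
statements and numbers quoted here refer to the arXiv text.)

\bibitem{MS4} E. M\'a\v cajov\'a, M. \v Skoviera, Cubic graphs that
cannot be covered with four perfect matchings, arXiv:2008.01398.

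\bibitem{PZ} Z. Pan, X. Zhu, Construction of graphs with given circular
flow numbers, J. Graph Theory 43 (2003), 304--318.

\bibitem{St} E. Steffen, Circular flow numbers of regular multigraphs,
J. Graph Theory 36 (2001), 24--34.

\end{thebibliography}
\end{document}
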